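# THE OPTIMAL SAMPLING PERIOD IN THE SAMPLED-DATA REDESIGN OF NONLINEAR OBSERVERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the largest sampling period for which a robust continuous-time observer guarantees the existence of a robust sampled-data observer. Let $K$ be the gain from the measurement error to the error in the estimated output derivative. Karafyllis and Kravaris proved that sampling intervals of length at most $r$ are admissible when $rK<1$. Under the same hypotheses, we construct an observer for all $rK<2$. For $rK\ge2$, we exhibit a smooth single-output system whose state cannot be recovered from the samples by any estimator. The exact threshold is also found when the output predictor contains an output injection term.

## 1. Introduction

A common approach to state estimation from sampled measurements is to design an observer for continuous measurements and then supply it with a substitute for the missing output values. In [1], the substitute is generated by an inter-sample output predictor. This method has been extended to networked systems [2], delay systems [3] and parabolic equations [4]. Larger sampling periods have been obtained through time-varying gains [5], matrix inequalities for Lipschitz systems [6], and output injection in the predictor [7]. These works give sufficient conditions. Known obstructions, such as aliasing of an oscillator [7] or the singular schedules of [8], concern a given system and do not identify the best general condition.

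Consider the system

$$\dot x=f(x),\qquad y=h(x),\qquad x\in\mathbb R^n,\ y\in\mathbb R^p, \tag{1.1}$$

and a continuous-time observer

$$\dot z=F(z,y),\qquad \hat x=\Psi(z),\qquad z\in\mathbb R^{n_z}. \tag{1.2}$$

Here $f,F,\Psi$ are $C^1$, $h$ is $C^2$, and all four maps vanish at the origin. Fix $q\in\mathbb R$ and put $\phi:=L_fh-qh$, so that $\dot y=qy+\phi(x)$. With sampling times $\tau_i$, the predictor-based observer is

$$\dot z=F(z,w),\qquad \dot w=qw+\phi(\Psi(z)),\qquad w(\tau_i)=y(\tau_i). \tag{1.3}$$

Let $K$ be a gain from the measurement error in (1.2) to $\phi(\hat x)-\phi(x)$, and let $\tau_{i+1}-\tau_i\le r$. For $q=0$, Theorem 3.1 of [1] states that (1.3) is a robust observer if $rK<1$. The parameter $q$ comes from [7]. For linear outputs and quadratic Lyapunov functions, Theorem 2.2 of [7] gives the condition $r<q^{-1}\ln(1+q/K)$, with no restriction if $q\le-K$.

We prove that the exact threshold is

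$$r^*(q,K):=\begin{cases}2/K, & q=0<K,\\[2pt] \dfrac1q\ln\dfrac{K+q}{K-q}, & 0<|q|<K,\\[6pt] +\infty, & K\le|q|.\end{cases} \tag{1.4}$$

For $r<r^*$ a robust sampled-data observer always exists. For $r\ge r^*$ there may be no convergent estimator of any kind. We also show that, for $q=0$, the observer (1.3) itself can diverge whenever $rK>1$, so the design must change.

The new observer follows (1.3) between samples. When a sample arrives, it recomputes the last interval, integrating the output equation forward from the old sample and backward from the new one. Reprocessing past data is familiar from moving-horizon observers [9], and successive approximations have been used to build predictors [10]. Here a fixed number of sweeps suffices, and no equation has to be solved for an unknown state.

Section 2 contains the definitions, Section 3 the main results and their proofs, and Section 4 three applications.

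**Notations**

* $|x|$ is the Euclidean norm, $L_fh:=(\nabla h)f$, and $s_+:=\max\{s,0\}$.
* Inputs are measurable and locally bounded, and $\|v\|_t:=\sup_{0\le s\le t}|v(s)|$.
* $\mathcal K$, $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual classes of comparison functions. The letters $\mu,\mu_1$ denote positive, continuous, non-decreasing functions of time.
* $C$ and $c$ denote positive constants whose values may change from line to line.

## 2. Basic Notions

We use the framework of [1], allowing vector outputs. The first hypothesis is robust forward completeness.

**(H1)** There exist $\mu$ and $a\in\mathcal K_\infty$ such that all solutions of (1.1) satisfy $|x(t)|\le\mu(t)a(|x_0|)$ for $t\ge0$.

**Definition 2.1:** *System (1.2) is a **robust observer** for (1.1) if the solutions of*

$$\dot x=f(x),\qquad \dot z=F(z,h(x)+v),\qquad \hat x=\Psi(z) \tag{2.1}$$

*have the following properties.*

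*i) There exist $\sigma\in\mathcal{KL}$, $\gamma,a\in\mathcal K_\infty$ and $\mu$ such that, for all $x_0,z_0,v$ and $t\ge0$,*

$$|\hat x(t)-x(t)|\le\sigma(|x_0|+|z_0|,t)+\gamma(\|v\|_t), \tag{2.2a}$$

$$|z(t)|\le\mu(t)\,a(|x_0|+|z_0|+\|v\|_t). \tag{2.2b}$$

*ii) For every $x_0$ there is $z_0$ such that $\hat x\equiv x$ when $v\equiv0$.*

The second hypothesis defines the gain $K$. For $q=0$ it is condition (3.1) of [1].

**(H2)** There exist $q\in\mathbb R$, $K\ge0$ and $\bar\sigma\in\mathcal{KL}$ such that all solutions of (2.1) satisfy

$$|\phi(\hat x(t))-\phi(x(t))|\le\bar\sigma(|x_0|+|z_0|,t)+K\|v\|_t,\qquad t\ge0. \tag{2.3}$$

A *schedule* with upper diameter $r$ is an unbounded sequence $0=\tau_0<\tau_1<\cdots$ with $\tau_{i+1}-\tau_i\le r$. The measurements are $y_i:=h(x(\tau_i))+v(\tau_i)$.

**Definition 2.2:** *Consider a finite-dimensional hybrid system*

$$\dot X=g(X)\ \text{ on }[\tau_i,\tau_{i+1}),\qquad X(\tau_{i+1})=G\big(X(\tau_{i+1}^-),y_{i+1}\big),\qquad \hat x=\Pi(X), \tag{2.4}$$

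*where $g,\Pi$ are $C^1$, $G$ is continuous, and all three vanish at the origin. It is a **robust sampled-data observer** for the upper diameter $r$ if i) and ii) of Definition 2.1 hold with $X$ in place of $z$. The comparison functions in i) and the initial state in ii) must work for all schedules with upper diameter $r$.*

Every such observer satisfies Definition 2.3 of [1].

**Remark 2.3:** Take $x\equiv0$ in (2.1). By (2.2b), the equation $\dot z=F(z,w)$ has global solutions for every input $w$. By (2.3), $|\phi(\Psi(z(t)))|\le\bar\sigma(|z_0|,0)+K\|w\|_t$. Gronwall's inequality then shows that the differential equations in (1.3) have no finite escape time.

## 3. Main Results

Given $r>0$, define

$$\ell:=\frac{\tanh(qr/2)}{q}\quad(\ell:=r/2\text{ if }q=0),\qquad \kappa:=K\ell,\qquad \Omega:=e^{|q|r}.$$

Then $\kappa<1$ if and only if $r<r^*(q,K)$. There is a splitting $r=r_++r_-$ into positive numbers with

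$$\int_0^{r_+}e^{qs}ds=\int_0^{r_-}e^{-qs}ds=\ell. \tag{3.1}$$

It is given by $e^{\pm qr_\pm}=1\pm\tanh(qr/2)$ if $q\ne0$, and by $r_\pm=r/2$ if $q=0$. When $\kappa<1$, fix an integer $N\ge1$ such that

$$\kappa^{N-1}\,rK\Omega\,e^{rK\Omega}\le1. \tag{3.2}$$

Let $\zeta\in\mathbb R^{n_z}$, $\eta,\eta'\in\mathbb R^p$ and $T\in[0,r]$. Let $(z^0,w^0)$ solve the differential equations in (1.3) on $[0,T]$, starting from $(\zeta,\eta)$. For $j=0,\dots,N-1$, set

$$w^{j+1}(t):=\begin{cases}e^{qt}\eta+\displaystyle\int_0^te^{q(t-s)}\phi(\Psi(z^j(s)))\,ds, & 0\le t\le Tr_+/r,\\[8pt] e^{q(t-T)}\eta'-\displaystyle\int_t^Te^{q(t-s)}\phi(\Psi(z^j(s)))\,ds, & Tr_+/r<t\le T,\end{cases} \tag{3.3}$$

and let $z^{j+1}$ solve $\dot z=F(z,w^{j+1})$ with $z^{j+1}(0)=\zeta$. Define

$$R(\zeta,\eta,\eta',T):=z^N(T).$$

By Remark 2.3, $R$ is defined everywhere. After rescaling time to $[0,1]$, the switching point in (3.3) is fixed, so continuous dependence of solutions shows that $R$ is continuous. Also $R(0,0,0,T)=0$. The proposed observer is

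$$\begin{aligned}&\dot z=F(z,w),\qquad \dot w=qw+\phi(\Psi(z)),\qquad t\in[\tau_i,\tau_{i+1}),\\ &z(\tau_{i+1})=R\big(z(\tau_i),y_i,y_{i+1},\tau_{i+1}-\tau_i\big),\\ &w(\tau_i)=y_i,\qquad \hat x=\Psi(z).\end{aligned} \tag{3.4}$$

**Theorem 3.1:** *Suppose that (1.2) is a robust observer for (1.1) and that (H1), (H2) hold. If $r<r^*(q,K)$, then (1.1) has a robust sampled-data observer for the upper diameter $r$. In particular, under the hypotheses of [1, Theorem 3.1], the condition $rK<2$ suffices.*

**Theorem 3.2:** *Let $K>|q|$ and $r^*=r^*(q,K)$. There exist a $C^\infty$ system (1.1) with $n=3$, $p=1$ and a $C^\infty$ robust observer, satisfying (H1) and (H2) with these constants, such that two solutions $x^0,x^1$ of (1.1) obey*

$$h(x^0(ir^*))=h(x^1(ir^*))\quad(i=0,1,\dots),\qquad \limsup_{t\to\infty}|x^1(t)-x^0(t)|\ge1.$$

*Hence no estimator using only these samples converges on both solutions, and no robust sampled-data observer exists for any $r\ge r^*$.*

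**Proposition 3.3:** *For every $r>1$ there are a system and a robust observer satisfying (H1), (H2) with $q=0$, $K=1$, for which (1.3) has an unbounded error under noise-free sampling with period $r$.*

We first analyze (3.4). Afterwards we put it in the form (2.4), which has no access to the lengths $\tau_{i+1}-\tau_i$.

**Lemma 3.4:** *Under the hypotheses of Theorem 3.1, there exist $\sigma_1\in\mathcal{KL}$, $\gamma_1,a_1\in\mathcal K_\infty$ and $\mu_1$ such that, for every schedule with upper diameter $r$, the solutions of (1.1), (3.4) satisfy*

$$|\hat x(t)-x(t)|\le\sigma_1(s,t)+\gamma_1(\|v\|_t),\qquad |z(t)|+|w(t)|\le\mu_1(t)\,a_1(s+\|v\|_t), \tag{3.5}$$

*where $s:=|x_0|+|z_0|$. If $v\equiv0$ and $z_0$ is as in Definition 2.1 ii), then $\hat x\equiv x$.*

**Proof:** For the last assertion, uniqueness gives $w^0=h(x)$ on each interval, and every sweep reproduces this function.

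To prove (3.5), we may assume by causality that $v$ is bounded and replace $\|v\|_t$ by $V:=\sup|v|$. On each sampling interval, write $(z^j,w^j)$ for the sweeps, shifted in time. The on-line solution $(z,w)$ is the sweep $j=0$. Concatenate the last sweeps to obtain functions $Z,W$, and put $E:=W-h(x)$. Then $Z$ is continuous, $Z(\tau_i)=z(\tau_i)$, and $(x,Z)$ solves (2.1) with measurement error $E$.

*Step 1: one interval.* Fix $k\le i$ and put

$$M:=\sup_{[\tau_k,\tau_i)}|E|,\qquad b:=\bar\sigma\big(|x(\tau_k)|+|Z(\tau_k)|,\ \tau_i-\tau_k\big),$$

with $M:=0$ if $k=i$. On $[\tau_i,\tau_{i+1}]$ let

$$e^j:=w^j-h(x),\qquad \delta^j:=\phi(\Psi(z^j))-\phi(x),\qquad m_j:=\sup|e^j|.$$

The function $Z$ on $[\tau_k,\tau_i]$, followed by $z^j$, solves (2.1) with measurement error $E$ followed by $e^j$. Thus (2.3) gives

$$|\delta^j(t)|\le b+K\max\Big\{M,\ \sup_{[\tau_i,t]}|e^j|\Big\}. \tag{3.6}$$

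Since $\dot e^0=qe^0+\delta^0$ and $|e^0(\tau_i)|\le V$, Gronwall's inequality yields

$$m_0\le\Omega e^{rK\Omega}(V+rb+rKM). \tag{3.7}$$

The true output satisfies both formulas in (3.3), with exact end values and with $\phi(x)$ as integrand. Subtracting, and using (3.1) and (3.6), we get

$$m_{j+1}\le\Omega V+\ell b+\kappa\max\{M,m_j\}.$$

By induction, $m_N\le\max\{\kappa M,\kappa^Nm_0\}+(\Omega V+\ell b)/(1-\kappa)$. Now (3.2) and (3.7) give a constant $C_1$ such that

$$\sup_{[\tau_i,\tau_{i+1})}|E|\le\kappa M+C_1(V+b). \tag{3.8}$$

*Step 2: bounds.* Put $C_2:=C_1/(1-\kappa)$. Taking $k=0$ in (3.8), induction on $i$ gives $\sup|E|\le C_2(V+\bar\sigma(s,0))$. By (3.7), also $|w-h(x)|\le C(V+\bar\sigma(s,0))$. We apply (2.2) to $Z$, and to $Z$ followed by $z^0$. This gives $\gamma_0\in\mathcal K_\infty$ such that

$$|\hat x(t)-x(t)|\le\gamma_0(s+V),\qquad |z(t)|+|Z(t)|\le\mu(t)\gamma_0(s+V). \tag{3.9}$$

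For every $\alpha\in\mathcal K_\infty$ there is $\tilde\alpha\in\mathcal K_\infty$ with $\alpha(st)\le\tilde\alpha(s)\tilde\alpha(t)$ [11]. Hence (H1) bounds $|h(x(t))|$ by a function of $t$ times a $\mathcal K_\infty$ function of $s$. The second estimate in (3.5) follows.

*Step 3: convergence.* Fix $s_0>0$ and consider all solutions and schedules with $s,V\le s_0$. They satisfy $|x(t)|+|Z(t)|\le B(t)$ for a single non-decreasing function $B$. Let $A(t)$ be the supremum of $(|E(t')|-C_2V)_+$ over these solutions and all $t'\ge t$. The function $A$ is finite and non-increasing.

Let $t\ge t_0+2r$ and choose $\tau_k\in[t_0,t_0+r]$. From (3.8),

$$A(t)\le\kappa A(t_0)+C_1b_0,\qquad b_0:=\bar\sigma(B(t_0+r),\,t-t_0-2r).$$

Letting $t\to\infty$ and then $t_0\to\infty$ shows that $A(t)\to0$. Applying (2.2a) from time $\tau_k$, and using (3.7), we obtain

$$|\hat x(t)-x(t)|\le\sigma(B(t_0+r),\,t-t_0-r)+\gamma\big(C_3(V+A(t_0)+b_0)\big),$$

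where $C_3$ does not depend on $s_0$. Therefore $\big(|\hat x(t)-x(t)|-\gamma(2C_3V)\big)_+\to0$, uniformly over these solutions.

Set $\gamma_1(V):=\gamma_0(2V)+\gamma(2C_3V)$. Let $\varrho(s_0,t)$ be the supremum of $(|\hat x(t')-x(t')|-\gamma_1(V))_+$ over $t'\ge t$ and all solutions with $s\le s_0$. By (3.9), solutions with $V\ge s$ contribute nothing. Hence $\varrho(s_0,t)\le\gamma_0(2s_0)$, and $\varrho(s_0,t)\to0$ as $t\to\infty$. Since $\varrho$ is monotone in each argument, it is dominated by the $\mathcal{KL}$ function

$$\sigma_1(s,t):=se^{-t}+\int_1^2\!\!\int_0^1\varrho\big(\lambda s,(t-\lambda')_+\big)\,d\lambda'\,d\lambda .$$

This proves (3.5). ◁

**Proof of Theorem 3.1:** An ordinary timer is excluded by the requirement $g(0)=0$, so we use a timer whose speed depends on the data. Take $X=(z,w,\zeta,\eta,c_1,c_2)$ and $\Pi(X)=\Psi(z)$. Between samples, $(z,w)$ flows as in (3.4), the states $\zeta,\eta,c_1$ are constant, and $\dot c_2=c_1$. On receiving a measurement $y$, set

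$$z^+=\zeta^+=R(\zeta,\eta,y,T),\qquad w^+=\eta^+=y,\qquad c_1^+=\max\{c_1,|z^+|+|y|\},\qquad c_2^+=0,$$

where $T$ is the projection on $[0,r]$ of

$$c_2\big/\max\{c_1,\ \varepsilon(|\zeta|+|\eta|+|y|)\}.$$

The function $\varepsilon\in\mathcal K$ will be chosen below, with $\varepsilon(s)\le\min\{1,s/2\}$. The denominator can vanish only if $\zeta,\eta,y$ are all zero, and then $R=0$ for every $T$. Thus the jump map is continuous, and the system has the form (2.4).

For property ii), take $z_0$ as in Definition 2.1 and start from $(z_0,h(x_0),z_0,h(x_0),1,0)$. Then $c_1\ge1$, so $T$ always equals the elapsed time, and Lemma 3.4 applies.

For property i), let $s:=|x_0|+|X_0|$ and let $V$ be as before. Call the jump at $\tau_{i+1}$ *irregular* if $i=0$, or if just before it

$$c_1<\varepsilon(|\zeta|+|\eta|+|y_{i+1}|).$$

All other jumps agree with (3.4). We claim that there are $\sigma_3\in\mathcal{KL}$ and $\gamma_3\in\mathcal K_\infty$ such that, at every irregular jump time $t^*$,

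$$|x(t^*)|+|z(t^*)|\le\sigma_3(s,t^*)+\gamma_3(V). \tag{3.10}$$

For the first jump this follows from (H1), the continuity of $R$, and $\tau_1\le r$.

Let $i\ge1$. Just before the jump, $c_1\ge|\zeta|+|\eta|$ and $c_1\ge|y_l|$ for $1\le l\le i$. Irregularity therefore implies

$$c_1<|y_{i+1}|,\qquad c_1<\varepsilon(2|y_{i+1}|). \tag{3.11}$$

Apply Lemma 3.4 from time $\tau_1$ to an auxiliary copy of (3.4), with zero initial state and measurement errors $-h(x(\tau_l))$. This copy receives only zeros, so it stays at zero. Its measurement errors before $\tau_{i+1}$ are at most $c_1+V$. Hence

$$|x(\tau_{i+1})|\le\sigma_1(|x(\tau_1)|,\tau_{i+1}-\tau_1)+\gamma_1(c_1+V).$$

By (H1) and the continuity of $h$, there are $\sigma_2\in\mathcal{KL}$ and $\gamma_2\in\mathcal K_\infty$, independent of $\varepsilon$, with

$$|x(\tau_{i+1})|+|y_{i+1}|\le\sigma_2(s,\tau_{i+1})+\gamma_2(V)+\gamma_2(c_1).$$

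Choose $\varepsilon$ so that $\gamma_2(\varepsilon(2\lambda))\le\lambda/2$ for all $\lambda\ge0$. By (3.11), the last term is at most $|y_{i+1}|/2$ and can be absorbed on the left. Since $|\zeta|+|\eta|<|y_{i+1}|$, the continuity of $R$ and the identity $R(0,0,0,T)=0$ now give (3.10).

For $t\ge\tau_1$, apply Lemma 3.4 from the last irregular jump $t^*\le t$. We obtain

$$|\hat x(t)-x(t)|\le\sigma_1(2\sigma_3(s,t^*),t-t^*)+\sigma_1(2\gamma_3(V),0)+\gamma_1(V).$$

The first term is at most $\sigma_1(2\sigma_3(s,0),t/2)+\sigma_1(2\sigma_3(s,t/2),0)$, which is of class $\mathcal{KL}$. The bound (2.2b) for $(z,w)$ follows in the same way. The other states are bounded by their initial values and the past values of $(z,w)$, up to a constant factor.

Finally, on $[0,\tau_1)\subseteq[0,r]$ the flow is complete and fixes the origin. So $|x|+|X|$ is bounded there by a $\mathcal K_\infty$ function of $s$. This establishes i). ◁

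The idea behind Theorem 3.2 is visible when $q=0$ and $K=1$. The equation $\dot\delta(t)=\delta(2k-2)$, $t\in[2k,2k+2]$, has gain one. One solution is a triangular wave whose zeros are two units apart. Another is positive and grows exponentially. We use the growing solution as a clock, which makes the mechanism autonomous, and we store past values in two extra states.

**Proof of Theorem 3.2:** Take $r=r^*$, so that $K\ell=1$. Put $t_k:=kr$ and $\tau_k:=t_k+r_-$; in this proof the $\tau_k$ are values of a phase variable $\theta$. On the window $[t_k,t_{k+1}]$, the symbol $\mathcal E$ denotes any quantity bounded by $Ce^{-ck}$. A large integer $k_0$ will be fixed at the end, and no constant depends on it.

*Step 1: two model signals.* On $[t_k,t_{k+1}]$ define $S_*$ and $D_*$ by

$$S_*'=qS_*+(-1)^{k-1}K,\quad S_*(t_k)=(-1)^k,\qquad\qquad D_*'=qD_*+Km\rho^{k-1},\quad D_*(t_k)=\rho^k.$$

Here $m:=(1-e^{-2r})/(1-e^{-2r}\rho^{-2})$, and $\rho>1$ is a root of

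$$\rho^2=e^{qr}\rho+(1+e^{qr})m.$$

Such a root exists, because the left side is smaller at $\rho=1$ and larger for large $\rho$. Note that $0<m<1$.

By (3.1), $S_*(\tau_k)=0$ and $S_*$ is continuous. Since $K\int_0^re^{qs}ds=1+e^{qr}$, the function $D_*$ is continuous too. Both functions are monotone on each window. Thus $|S_*|\le1$, $D_*$ is increasing, and

$$\chi_*:=\frac{Km\rho^{k-1}}{D_*}\in\Big(0,\frac K\rho\Big),\qquad u_*:=1-(-1)^{k-1}\frac{\chi_*S_*}{K}\in\Big[1-\frac1\rho,\,2\Big].$$

Direct differentiation gives $D_*'/D_*=q+\chi_*$ and $D_*\,(S_*/D_*)'=(-1)^{k-1}Ku_*$.

*Step 2: smoothing.* Let $\epsilon_k:=\epsilon(k+1)^{-3}$ with $\epsilon>0$ small, and let $J_k:=[t_k-\epsilon_k,t_k+\epsilon_k]$. Choose a smooth non-decreasing function $\psi$ on $[0,\infty)$ that equals $t_k$ on $J_k$, equals $\tau_k$ near $\tau_k$, and satisfies

$$\psi'\le1+C\epsilon_k,\qquad |\psi''|\le C/\epsilon_k\qquad\text{on }[t_k,t_{k+1}],$$

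with $C$ independent of $\epsilon$. One takes for $\psi'$ a normalized cut-off function on each interval between consecutive points $t_k,\tau_k$.

Let $A(\theta):=A_k:=1+1/(k+1)$ on $[\tau_{k-1},\tau_k)$, with $\tau_{-1}:=0$. Define the smooth functions

$$D:=D_*\circ\psi,\qquad S:=A\cdot(S_*\circ\psi),\qquad \beta:=S/D.$$

With $\chi:=\chi_*\circ\psi$ and $u:=u_*\circ\psi$ on each window, we have

$$D'/D=\psi'(q+\chi),\qquad D\beta'=(-1)^{k-1}KA\psi'u,\qquad \beta(\tau_k)=0. \tag{3.12}$$

Put $K_0:=\max\{|q|,K/\rho\}$ and fix $K_1\in(K_0,K)$. Since $D'/D-q=\psi'\chi-(1-\psi')q$, we can fix $\epsilon$ so that $|D'/D-q|\le K_1$.

Let $Y(\theta):=Y_0+\int_0^\theta D$, and define $\varphi(Y(\theta)):=D(\theta)$. For $Y_0$ large, $\varphi$ extends smoothly to $\mathbb R$ with $\varphi(0)=0$ and $0\le\varphi'\le K_1-|q|$ on $(-\infty,Y_0]$. Then

$$|\varphi'-q|\le K_1\quad\text{on }\mathbb R. \tag{3.13}$$

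Write $\theta(y):=Y^{-1}(y)$ for $y\ge Y_0$, and $\theta(y):=0$ otherwise. This function is 1-Lipschitz, since $D\ge1$.

*Step 3: the memory.* For $j\in\{0,1\}$, let $\omega_j$ be a sum of smooth non-negative pulses, one supported in $J_l$ for each $l\ge1$ with $l\equiv j\pmod 2$. We require $\int_{J_l}e^{s-t_l}\omega_j(s)\,ds=1$, with $\omega_j=O(l^3)$ and $\omega_j'=O(l^6)$ on $J_l$. Define

$$\alpha_j(y):=\int_0^y\omega_j(\theta(s))\,ds,\qquad \mathcal F_j[\cdot](\theta):=\int_0^\theta e^{s-\theta}\omega_j(s)\,(\cdot)(s)\,ds,\qquad g_j:=\mathcal F_j[1].$$

The function $g_j$ is bounded, $g_j'=\omega_j-g_j$, and $|\alpha_j(y)|\le C|y|$. For $i\in\{0,1\}$ put

$$Z_j^i(\theta):=\alpha_j(Y(\theta))-\int_0^\theta e^{s-\theta+i(\beta(\theta)-\beta(s))}\omega_j(s)D(s)\,ds,\qquad H_j:=Z_j^1-Z_j^0.$$

Differentiation gives

$$(Z_j^i)'=(1-i\beta')\big(\alpha_j(Y)-Z_j^i\big),\qquad (Z^0_j)'=\mathcal F_j[D]. \tag{3.14}$$

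Let $I_k$ be the closed interval between $J_k$ and $J_{k+1}$. On $I_k$ we always take $j\equiv k-1\pmod2$, and we assume that $k$ is large. The pulses contributing to $\mathcal F_j$ there have indices $l=k-1,k-3,\dots$. On $J_l$ we have $D=\rho^l$ and $S=(-1)^lA_l$. Summing geometric series, we find on $I_k$

$$g_j\ge e^{-2r},\qquad \frac{\mathcal F_j[D]}{g_jD}=\frac\chi K+\mathcal E,\qquad \bar A:=(-1)^{k-1}\frac{\mathcal F_j[S]}{g_j}\in[A_{k-1},2]. \tag{3.15}$$

Since $|\beta(\theta)-\beta(s)|\le4/D(s)$ for $s\le\theta$, expanding the exponential gives $H_j=\mathcal F_j[S]-\beta\mathcal F_j[D]+\mathcal E$. Hence

$$(-1)^{k-1}H_j/g_j=Au+(\bar A-A)+\mathcal E,\qquad \bar A-A\ge\frac1{k(k+1)}.$$

In particular, $|H_j|$ is bounded above and away from zero on the intervals $I_k$.

Put $B:=D\beta'/(1-\beta')$. By (3.12), $B=(-1)^{k-1}KA\psi'u\,(1+\mathcal E)$. Since $Au\le4$, it follows that

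$$0\le\frac{Bg_j}{KH_j}\le\psi'\,(1-ck^{-2})\qquad\text{on }I_k. \tag{3.16}$$

From (3.12) and (3.14) we also get $B=O(1)$, $B'=O(k^3)$ and $H_j'=O(1)$ on $I_k$.

*Step 4: the system.* Let $\mathrm{sat}$ be a smooth function with $0\le\mathrm{sat}'\le1$, equal to the identity on $[-1,1]$ and constant on each of $(-\infty,-2]$ and $[2,\infty)$. For $\xi=(\xi_0,\xi_1)$ and $\theta=\theta(y)$, define

$$P(y,\xi):=\varphi(y)+B(\theta)\,\mathrm{sat}\!\left(\frac{\xi_j-Z_j^0(\theta)}{H_j(\theta)}\right)\qquad\text{if }\theta\in I_k,\ k\ge k_0,$$

and $P(y,\xi):=\varphi(y)$ otherwise. The function $P$ is smooth because $B$ vanishes on each $J_k$. Moreover, $|P-\varphi|\le C_0$ for a constant $C_0$. The system has state $x=(y,\xi)$, output $y$, and dynamics

$$\dot y=P(y,\xi),\qquad \dot\xi_j=-\xi_j+\alpha_j(y),\quad j=0,1. \tag{3.17}$$

Its right side is bounded by $C|x|$, so (H1) holds.

For $i=0,1$ and $\theta\ge\tau_{k_0}$, consider the curves

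$$x^i=\big(Y(\theta),Z_0^i(\theta),Z_1^i(\theta)\big),\qquad t=\theta-i\beta(\theta)-\tau_{k_0}.$$

Along them, $dy/dt=D/(1-i\beta')=D+iB=P$. Together with (3.14), this shows that both curves solve (3.17).

Since $\beta(\tau_k)=0$, both outputs equal $Y(\tau_k)$ at time $(k-k_0)r$. At time $t_k-\beta(t_k)-\tau_{k_0}$, their difference is $Y(t_k)-Y(t_k-\beta(t_k))$. For large $k$ we have $|\beta(t_k)|<\epsilon_k$, so this difference equals $(-1)^kA_k$. Thus $x^0,x^1$ have the required properties. It remains to construct the observer.

*Step 5: the derivatives of $P$.* For $\theta(y)\in I_k$ with $k\ge k_0$, put $Q:=Bg_j\,\mathrm{sat}'/(KH_j)$, where $\mathrm{sat}'$ is evaluated at the argument appearing in $P$. Elsewhere put $Q:=0$. On these intervals, (3.16) gives $0\le Q\le\psi'$ and

$$1-Q\ge ck^{-2},\qquad \partial P/\partial\xi_j=KQ/g_j, \tag{3.18}$$

and $P$ does not depend on the other component of $\xi$. Since $d\theta/dy=1/D$, the terms of $\partial P/\partial y$ containing $B'$ or $H_j'$ are $\mathcal E$. By (3.12), (3.14) and (3.15),

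$$\partial P/\partial y-q=(\psi'-Q)\chi-(1-\psi')q+\mathcal E.$$

The absolute value of this expression is at most $K_0(1-Q)+O(k^{-3})$. For large $k_0$, (3.18) and (3.13) therefore give

$$|\partial P/\partial y-q|\le K_1(1-Q)\qquad\text{everywhere}. \tag{3.19}$$

In particular, $P$ has a global Lipschitz constant $L_P$.

*Step 6: the observer.* Consider

$$\dot{\hat y}=P(\hat y,\hat\xi)+\Lambda(y+v-\hat y),\qquad \dot{\hat\xi}_j=-\hat\xi_j+\alpha_j(y+v),\qquad \hat x=(\hat y,\hat\xi).$$

Property ii) holds with $\hat x(0)=x(0)$. Denote the errors by $\tilde y,\tilde\xi$, fix $t$, and put $V:=\|v\|_t$.

Choose $\nu\in(0,1/4]$ with $\nu<r^{-1}\ln\rho$. Then $|\alpha_j''(y)|\le Ce^{-\nu\theta(y)}$. With $\theta=\theta(y)$, it follows that

$$|\alpha_j(y+v)-\alpha_j(y)|\le V\big(\omega_j(\theta)+CVe^{\nu V}e^{-\nu\theta}\big).$$

Along solutions with $y>Y_0$, we have $|\dot\theta-1|\le C_0/D$ and, for large $k_0$, $0\le\dot\theta\le2$. For $y\le Y_0$, we have $\theta=\omega_j=g_j=0$. Hence the function $\Gamma_j(y):=g_j(\theta)+Le^{-\nu\theta}$ satisfies

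$$\dot\Gamma_j+\Gamma_j\ge\omega_j(\theta)+(L/2-C)e^{-\nu\theta}\quad\text{a.e.}$$

Take $L:=2C(1+Ve^{\nu V})$. The comparison principle gives

$$|\tilde\xi_j(t)|\le e^{-t}|\tilde\xi_j(0)|+V\,\Gamma_j(y(t)). \tag{3.20}$$

The functions $\Gamma_j$ are bounded uniformly for $V\le1$, and $|P-\varphi|\le C_0$. Treating the cases $V\le1$ and $V>1$ separately, we deduce

$$|P(y,\hat\xi)-P(y,\xi)|\le L_Pe^{-t}|\tilde\xi(0)|+CV.$$

Therefore

$$\tfrac{d}{dt}|\tilde y|\le-(\Lambda-L_P)|\tilde y|+(\Lambda+C)V+L_Pe^{-t}|\tilde\xi(0)|.$$

Fix $\Theta>1$ with $\Theta K_1<K$. For sufficiently large $\Lambda$,

$$|\tilde y(t)|\le Ce^{-t}|\hat x(0)-x(0)|+\Theta V. \tag{3.21}$$

Estimates (3.20), (3.21) and (H1) imply (2.2), so the observer is robust.

*Step 7: verification of (H2).* Here $\phi=P-qy$, which is globally Lipschitz. The exponentially decaying terms in (3.20) and (3.21) can thus be absorbed in $\bar\sigma$. It suffices to prove that

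$$|\phi(y+\tilde y,\xi+\tilde\xi)-\phi(y,\xi)|\le KV\qquad\text{whenever }|\tilde y|\le\Theta V,\ \ |\tilde\xi_j|\le V\Gamma_j(y). \tag{3.22}$$

Let $V_0:=2C_0/(K-\Theta K_1)$. If $V\ge V_0$, then by (3.13) the left side is at most $\Theta K_1V+2C_0\le KV$.

If $V<V_0$, we bound the derivative of $\phi$ along the segment joining the two points. Where $Q=0$, it is at most $\Theta K_1V\le KV$. At any other point, the phase $\theta'$ lies in some $I_k$ with $k\ge k_0$. The bound $|\tilde y|\le\Theta V_0$ and the exponential growth of $D$ give $|\theta'-\theta(y)|=\mathcal E$. Since $g_j'=O(k^3)$ and $g_j(\theta')\ge e^{-2r}$, we get $\Gamma_j(y)\le g_j(\theta')(1+\mathcal E)$. By (3.18) and (3.19), the derivative is at most

$$V\big[\Theta K_1(1-Q)+KQ(1+\mathcal E)\big]\le V\big[K-(K-\Theta K_1)ck^{-2}+\mathcal E\big].$$

This is at most $KV$ once $k_0$ is large enough, which proves (3.22). ◁

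**Proof of Proposition 3.3:** Choose $r_1\in(1,r)$ and $\epsilon\in(0,1)$ such that $r_1e^{-\epsilon r}=1+2d$ with $d>0$. For the system $\dot x=-x$, $y=x$, take

$$\dot z_1=-z_1,\qquad \dot z_2=-\epsilon z_2+(y-z_1-z_2)_+^2,\qquad \hat x=z_1-z_2.$$

With measurement error $v$, the comparison principle gives

$$|z_2(t)|\le\big(|z_2(0)|+|x_0-z_1(0)|\big)e^{-\epsilon t}+\|v\|_t.$$

So the observer is robust. Since $L_fh(x)=-x$, hypothesis (H2) holds with $q=0$ and $K=1$.

Now consider (1.3) with $x\equiv z_1\equiv0$. Then $\dot w=z_2$, and $w$ is reset to zero at each sample. Suppose that $z_2=M>0$ at a sampling time. Then $z_2\ge Me^{-\epsilon r}$ throughout the next period, so $w\ge(1+2d)M$ during its last $r-r_1$ time units. During that time,

$$\dot z_2\ge d^2M^2-\epsilon(1+d)M\qquad\text{whenever }z_2\le(1+d)M.$$

If $M$ is large, it follows that $z_2\ge(1+d)M$ at the next sampling time. Hence the error grows geometrically. ◁

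**Remark 3.5:** Exponential convergence is preserved by (3.4). Suppose that $\Psi$ is the identity, $\gamma$ is linear, and the transient terms in (2.2a) and (2.3) can be replaced by $Ce^{-ct}|z_0-x_0|$. Then the proof of Lemma 3.4 applies with $|Z-x|$ in place of $|x|+|Z|$, and all its error estimates are linear in $|z_0-x_0|+V$. Step 2 gives $|z-x|\le C(|z_0-x_0|+V)$. Step 3, with $A$ normalized by $|z_0-x_0|+V$, gives a fixed time after which $|z-x|\le\frac12|z_0-x_0|+CV$. Restarting at sampling times yields

$$|z(t)-x(t)|\le Ce^{-ct}|z_0-x_0|+C\|v\|_t.$$

## 4. Applications

a) *Lipschitz systems.* In [1, Section 4], hypothesis (H2) is verified with $q=0$ for triangular globally Lipschitz systems and for detectable linear systems. Theorem 3.1 doubles both sampling bounds obtained there.

Next, let $h(x)=\mathsf Cx$. As in [7, Theorem 2.2], but without inputs, suppose that a matrix $\mathsf R$, a positive definite matrix $\mathsf P$ and constants $\omega,L>0$ satisfy, for all $x,e$,

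$$e^\top\mathsf P\big(f(x+e)-f(x)-\mathsf R\mathsf Ce\big)\le-\omega\,e^\top\mathsf Pe,\qquad |\phi(x+e)-\phi(x)|^2\le L^2e^\top\mathsf Pe.$$

For the observer $\dot z=f(z)+\mathsf R(y-\mathsf Cz)$, the error $e=z-x$ obeys

$$\tfrac d{dt}\sqrt{e^\top\mathsf Pe}\le-\omega\sqrt{e^\top\mathsf Pe}+\sqrt{|\mathsf R^\top\mathsf P\mathsf R|}\,|v|.$$

Hence (H2) holds with $K=L\sqrt{|\mathsf R^\top\mathsf P\mathsf R|}/\omega$, and Remark 3.5 applies. For $0<|q|<K$,

$$r^*=\frac1q\ln\Big(1+\frac qK\Big)-\frac1q\ln\Big(1-\frac qK\Big).$$

The first term is the bound of [7], and the second is a positive addition. For $q>0$, the bound is more than doubled.

b) *Linear oscillators.* For $\dot x_1=x_2$, $\dot x_2=-x_1$, $y=x_1$, the design in [7] has $K=\sqrt{5(1+(1-q)^2)}$. After optimization over $q$, it gives $r<0.376$. With the same continuous-time observer and $q=1$, Theorem 3.1 gives

$$r<\ln\frac{\sqrt5+1}{\sqrt5-1}\approx0.962.$$

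The example in [1] is $\dot x_1=x_2$, $\dot x_2=-4x_1$, $y=x_1$, with the observer $\dot z_1=z_2-4(z_1-y)$, $\dot z_2=-4z_1$. The impulse response from $v$ to $\phi(z)-\phi(x)$ is $-16te^{-2t}$ for $q=0$ and $-8e^{-2t}$ for $q=2$. In both cases $K=4$. With this exact gain, the theorem of [1] gives $r<0.25$. Theorem 3.1 gives $r<0.5$ for $q=0$, and $r<\frac12\ln3\approx0.549$ for $q=2$.

c) *Arbitrary sampling periods.* Consider

$$\dot y=qy+f_1(y,\xi),\qquad \dot\xi=f_2(y,\xi),$$

where $f_1,f_2$ are $C^1$ and vanish at the origin. Suppose that, for constants $L_1,L_2,L_3\ge0$ and $\omega>0$,

$$|f_1(y,\xi)-f_1(\bar y,\bar\xi)|\le L_1|y-\bar y|+L_2|\xi-\bar\xi|,$$

$$(\xi-\bar\xi)^\top\big(f_2(y,\xi)-f_2(\bar y,\bar\xi)\big)\le-\omega|\xi-\bar\xi|^2+L_3|\xi-\bar\xi|\,|y-\bar y|.$$

Then (H1) holds. Take the observer

$$\dot{\hat y}=q\hat y+f_1(\hat y,\hat\xi)+\Lambda(y-\hat y),\qquad \dot{\hat\xi}=f_2(y,\hat\xi),$$

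with $\Lambda$ large. The gain from $v$ to $\hat\xi-\xi$ is at most $L_3/\omega$. The gain from $v$ to $\hat y-y$ is at most $(\Lambda+L_2L_3/\omega)/(\Lambda-q-L_1)$, which tends to $1$ as $\Lambda\to\infty$. Thus (H2) can be achieved for any $K>L_1+L_2L_3/\omega$.

If $|q|>L_1+L_2L_3/\omega$, a robust sampled-data observer therefore exists for every $r>0$. This includes the unstable case $q>0$, where the bound $q^{-1}\ln(1+q/K)$ is finite.

## 5. Concluding Remarks

Under (H1) and (H2), the condition $r<r^*(q,K)$ is necessary and sufficient for a robust continuous-time observer to guarantee a robust sampled-data observer. In the setting of [1], the optimal condition is $rK<2$, while the original predictor can fail for every $rK>1$.

Optimality refers to the class of all systems with given $q$ and $K$; an individual system may tolerate longer intervals. The cost of the improvement is $N$ additional integrations per sample, and the number $N$ prescribed by (3.2) grows without bound as $r$ approaches a finite $r^*$. We have assumed that these integrations are exact. We have not determined the optimal thresholds under integral gain hypotheses or under the one-sided dissipation hypothesis of [7, Theorem 2.1].
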